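\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\st}{st}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{The flag vector cone of 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flag vector; excess degree; strongly regular sphere; fatness; 2-simplicial}
\subjclass[2020]{Primary 52B05; Secondary 52B70, 57Q15}

\begin{document}

\begin{abstract}
We determine all the linear inequalities satisfied by the flag vectors of strongly regular cellular 3-spheres. They are the consequences of the six inequalities that Bayer listed for convex 4-polytopes in 1987. This settles, for spheres, the flag vector cone problem discussed by Ziegler in his 2002 ICM lecture.

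The proof has two parts. To show that Bayer's cone is not too large, we construct 3-spheres of unbounded fatness in which every 2-face is a triangle. They approach the one extreme ray of the cone that earlier examples miss. To show that it is not too small, we define an excess for unions of facets, and prove that this excess cannot drop when a suitable vertex star is added. As applications, we obtain the cone of $f$-vectors of 3-spheres and the closure of the set of their (fatness, complexity) pairs.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the set of flag vectors of 3-spheres. By a \emph{3-sphere} we mean a strongly regular one: a regular CW decomposition of $S^3$ in which any two closed cells intersect in a cell, possibly empty. The boundary of a convex 4-polytope is the basic example. We write $f_i$ for the number of $i$-faces, and $f_{ij}$ for the number of incidences between $i$-faces and $j$-faces. The whole flag vector is determined by $(f_0,f_1,f_2,f_3;f_{03})$. Bayer \cite{Bay87} listed six linear inequalities for 4-polytopes, which can be written as
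\begin{equation}\label{eq:bayer}
f_0\ge5,\quad f_3\ge5,\quad f_{02}\ge3f_2,\quad f_{13}\ge3f_1,\quad 2f_{13}\ge3f_{03},\quad f_{03}\ge3f_0+3f_3-10.
\end{equation}
They define a 4-dimensional cone with seven extreme rays, whose apex is the flag vector of the simplex.

Ziegler \cite[\S\S3--5]{Zie02} asked for the corresponding cones of $f$-vectors and flag vectors of 3-spheres, and whether they differ from those of Eulerian lattices. For flag vectors there were two obstacles. The last inequality in \eqref{eq:bayer}, due to Kalai \cite{Kal87}, had been proved for polytopes by means of their convex realisations, and its validity for spheres was left open; see also \cite[\S4.3]{Zie07} and \cite[\S1]{BriZie17}. In the other direction, one needs spheres approaching all seven rays. Five rays are approached by polytopes, and a sixth by the fat spheres of Eppstein, Kuperberg and Ziegler \cite{EKZ03}. The seventh calls for fat spheres which are nearly 2-simple and 2-simplicial. We remove both obstacles.

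\begin{theorem}\label{thm:main}
The closed convex hull of the flag vectors of 3-spheres is the cone defined by \eqref{eq:bayer}. Moreover, every ray of this cone is a limit of rays through flag vectors of 3-spheres.
\end{theorem}

A related parameter is the \emph{excess degree} $\xi(P)=2f_1-df_0$ of a $d$-polytope, studied by Pineda-Villavicencio, Ugon and Yost \cite{PUY18}. Their method is to count the edges at each vertex beyond those which its dimension demands, and to force such edges from the way that facets intersect. In \S2 we express the last four inequalities of \eqref{eq:bayer} as statements about excess, and recall the known examples.

In \S3 we define the excess of a union of facets, where the demand at a vertex depends on how many of the facets contain it. We show that the excess does not decrease as the union grows star by star. This gives Kalai's inequality for every strongly regular closed connected 3-manifold. For triangulations it is the lower bound theorem of Walkup \cite{Wal70} and Barnette \cite{Bar73}. The scheme of adding vertex stars is taken from Gromov's counting proof of that theorem \cite[\S2.4.10]{Gro86}, and the demands are suggested by Whiteley's rigidity theorem \cite{Whi84}.

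The main construction is in \S4. It gives 3-spheres in which every 2-face is a triangle and $f_2/(f_0+f_3)$ is arbitrarily large. For comparison, the 2-simple 2-simplicial examples given by the E-construction have fatness less than 6 \cite[\S6]{Zie02}, while almost all 2-faces of the fat spheres in \cite{EKZ03} are quadrilaterals. We borrow from \cite{EKZ03} the ideas of passing to a finite cover of a surface and of stacking many thickened copies of it. We combine them with a layered triangulation and with a local-to-global theorem for simplicial complexes.

Theorem~\ref{thm:main} and its applications are proved in \S5. We do not determine the cone for convex 4-polytopes, and we do not claim that our spheres are polytopal.

\section{Background: excess parameters and previous examples}

\subsection{Some basic facts on cellulations}

A \emph{3-manifold} will mean a strongly regular CW decomposition of a closed connected 3-dimensional manifold. Its 3-faces are called \emph{facets}. The facets and the vertex figures are strongly regular 2-spheres, so by Steinitz's theorem they are combinatorially equivalent to 3-polytopes. In particular, every edge lies in at least three facets. If two vertices $v,w$ lie in a common facet, then there is a smallest face containing both, which we denote by $v\vee w$.

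Euler's formula, for the manifold and for its facets, gives
\begin{equation}\label{eq:euler}
f_0-f_1+f_2-f_3=0,\qquad f_{02}=f_{12}=f_{13}=f_{03}+2f_2-2f_3 .
\end{equation}
We use the coordinates $\phi(P)=(x,y,g,b)$, where
\[
x=f_0-5,\qquad y=f_3-5,\qquad g=f_{03}-3f_0-3f_3+10,\qquad b=2f_{13}-3f_{03}.
\]
They all vanish for the simplex. Duality interchanges $x$ and $y$, and fixes $g$ and $b$. Note that $b$ is the sum of the excess degrees $\xi(F)=2f_1(F)-3f_0(F)$ of the facets. Two further excess parameters are
\[
a=f_{02}-3f_2=\sum_{\dim R=2}(f_0(R)-3),\qquad a^*=f_{13}-3f_1,
\]
the second being half the sum of the excess degrees of the vertex figures. Substitution in \eqref{eq:euler} gives
\begin{gather}
4a=3g-b+9x-3y,\qquad 4a^*=3g-b-3x+9y,\label{eq:a}\\
2(f_1+f_2-20)=g+b+5x+5y,\qquad g=f_1+a-4f_0+10.\label{eq:g}
\end{gather}
Thus $\phi(P)$ and the flag vector determine one another by affine formulas. The system \eqref{eq:bayer} says that $x,y,a,a^*,b,g\ge0$, so it defines the cone
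\[
\mathcal B=\{(x,y,g,b)\in\R^4_{\ge0}:\ b\le3g+9x-3y,\ \ b\le3g-3x+9y\}.
\]

\begin{rmk}\label{rmk:five}
The inequalities $x,y,a,a^*,b\ge0$ hold for every 3-manifold. Indeed $a,a^*,b$ are sums of nonnegative terms, while any facet has at least four neighbouring facets and misses some vertex. By \eqref{eq:g}, the remaining inequality $g\ge0$ is a lower bound on the excess degree $\xi(P)=2f_1-4f_0$, namely $\xi(P)+2a\ge4(f_0-5)$.
\end{rmk}

The rays of $\mathcal B$ were found in \cite{Bay87}. We include the short calculation in our coordinates.

\begin{lemma}\label{lem:rays}
The cone $\mathcal B$ is generated by
\[
(1,3,0,0),\ \ (3,1,0,0),\ \ (0,1,1,0),\ \ (1,0,1,0),\ \ (1,1,0,6),\ \ (0,0,1,0),\ \ (0,0,1,3).
\]
\end{lemma}

\begin{proof}
These vectors lie in $\mathcal B$. By symmetry, it suffices to generate the part of $\mathcal B$ where $w:=y-x\ge0$. This part is the orthant $x,w,g,b\ge0$ cut by the single inequality $3w+b\le6x+3g$. It is therefore generated by the two coordinate vectors which satisfy the inequality, and the four vectors in which its boundary crosses 2-faces of the orthant. In the original coordinates these are $(1,1,0,0)$, $(0,0,1,0)$, $(1,3,0,0)$, $(1,1,0,6)$, $(0,1,1,0)$ and $(0,0,1,3)$. The first is a positive combination of $(1,3,0,0)$ and $(3,1,0,0)$.
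\end{proof}

\subsection{Examples approaching six of the rays}

Call $z\in\R^4$ a \emph{limit direction} if there are 3-spheres $P_j$ and numbers $t_j\to\infty$ such that $f_3(P_j)\to\infty$ and $\phi(P_j)/t_j\to z$. The set of limit directions is closed, and is invariant under positive scaling.

\begin{lemma}\label{lem:six}
The first six vectors in Lemma~\ref{lem:rays} are limit directions.
\end{lemma}

\begin{proof}
A stacked 4-polytope with $n$ vertices has $\phi=(n-5)(1,3,0,0)$. A cyclic one has $\phi=\frac12n^2(0,1,1,0)+O(n)$. With their duals, these account for four vectors.

Paffenholz and Werner \cite{PafWer06} constructed 2-simple 2-simplicial 4-polytopes with $g=0$ and arbitrarily many vertices. They have $a=a^*=g=0$, so $\phi$ is a multiple of $(1,1,0,6)$ by \eqref{eq:a}.

Finally we use \cite[\S4]{EKZ03}; see also \cite[\S6]{Zie02}. It provides strongly regular closed orientable surfaces $M$, with $V$ vertices, $E$ edges and $F$ faces, for which $E/(V+F)$ is arbitrarily large. For each $M$, it completes the product of $M$ with a path of length $k$ to a 3-sphere by adding two fixed handlebodies. The facets of the product are prisms, which have excess degree zero. Hence $\phi=k(V,F,4E-3V-3F,0)+O(1)$ as $k\to\infty$. Dividing by $4Ek$ and then varying $M$, we obtain $(0,0,1,0)$.
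\end{proof}

\section{The excess of a union of facets}

Let $P$ be a 3-manifold. For a subcomplex $K$, put
\[
e(K)=f_1(K)+\sum_{R\subseteq K,\ \dim R=2}(f_0(R)-3).
\]
This is the number of edges that $K$ has after its 2-faces are triangulated by diagonals. Now let $K$ be a union of facets. Define the \emph{demand} $r_K(w)$ of a vertex $w$ to be $0$, $3$ or $4$, according as $w$ lies in no facet of $K$, in exactly one, or in at least two. The \emph{excess} of $K$ is
\[
\varepsilon(K)=e(K)-\sum_w r_K(w).
\]
By \eqref{eq:g}, $\varepsilon(P)=g-10$.

Fix a vertex $v$. Let $\st(v)$ be the union of the facets containing $v$, and let $S$ be the subcomplex formed by the faces of $\st(v)$ which miss $v$. If $F$ is a facet containing $v$, then $D_F:=F\cap S$ is a disc, because $F$ is a 3-polytope. These discs fit together like the 2-faces of the vertex figure at $v$. So $S$ is a 2-sphere, and $e(S)=3f_0(S)-6$. Each 2-face of $S$ lies in exactly one disc $D_F$, since two facets containing both it and $v$ could not intersect in a proper face.

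We call a vertex $w$ of $S$ \emph{far} if $v\vee w$ is a facet, and \emph{near} otherwise. A far vertex lies in exactly one facet of $\st(v)$, and a near vertex lies in at least two. An edge or 2-face $R$ containing $v$ contributes $1$ or $f_0(R)-3$, respectively, to $e$. In both cases this is the number of vertices $w$ with $v\vee w=R$. Consequently, for every subcomplex $K$,
\begin{equation}\label{eq:new}
e(K\cup\st(v))-e(K)=e(S)-e(K\cap S)+\#\{w\text{ near}:\ v\vee w\not\subseteq K\}.
\end{equation}

\begin{lemma}\label{lem:star}
$\varepsilon(\st(v))=-10$.
\end{lemma}

\begin{proof}
Suppose there are $p$ near vertices and $q$ far ones. By \eqref{eq:new}, $e(\st(v))=3(p+q)-6+p$. The total demand is $4+4p+3q$.
\end{proof}

For the next two lemmas, $K$ is a union of facets which includes all the facets around some edge $vv_0$. Put $L=K\cap S$. If a vertex $w$ lies in exactly one facet of $K$, we denote that facet by $F_w$. Such a vertex of $L$ is \emph{marked} if either
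\begin{itemize}
\item $w$ is near and $v\in F_w$, or
\item $w$ is far and $v\notin F_w$.
\end{itemize}

\begin{lemma}\label{lem:holes}
The number of marked vertices is at most $3f_0(L)-6-e(L)$.
\end{lemma}

\begin{proof}
Call the components of $S\setminus L$ \emph{holes}. A hole $H$ has one closed boundary walk for each component of $S\setminus H$; the walk has length zero if the component is a point. Let $q(H)$ be the number of these walks and $\lambda(H)$ their total length. Triangulate the 2-faces of $L$ and apply Euler's formula to the resulting plane graph. This gives
\begin{equation}\label{eq:holes}
3f_0(L)-6-e(L)=\sum_H\bigl(\lambda(H)+3q(H)-6\bigr).
\end{equation}

Every marked vertex $w$ lies on the boundary of a hole. If $w$ is near, choose a facet $F\ne F_w$ containing $v$ and $w$, and a 2-face of $D_F$ containing $w$. That 2-face is not in $D_{F_w}$, so it is not in $K$. If $w$ is far, all the 2-faces of $v\vee w$ at $w$ belong to $S$, and at most one of them lies in $F_w$.

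By a \emph{plate} we mean either a face of $L$, or a disc $D_F$ with $F$ a facet of $K$ containing $v$. The intersection property shows that any two plates are disjoint or have a connected intersection. Give a marked vertex $w$ the plate $D_{F_w}$ if it is near, and the plate $F_w\cap(v\vee w)$ if it is far. Every edge of $L$ at $w$ lies in this plate.

Two marked vertices $w,w'$ joined by an edge of $L$ have the same plate. Indeed $F_w=F_{w'}$, so they are both near or both far. In the latter case, a facet containing $v$ and the edge equals both $v\vee w$ and $v\vee w'$.

Fix a hole $H$. At least three facets $F$ contain the edge $vv_0$. Their discs $D_F$ lie in $L$ and share the vertex $v_0$, so they lie in one component $C$ of $S\setminus H$. We claim that the boundary walk of $H$ along $C$ visits unmarked vertices at least three times.

Suppose not, and cut the walk at these visits. We get at most two subwalks, each of which is a single edge or has only marked inner vertices. So the walk, whose image is the frontier of $C$, is contained in the union of two plates $\Pi,\Pi'$, possibly equal. Neither plate separates $S$, and their intersection is empty or connected. By Janiszewski's theorem, $S\setminus(\Pi\cup\Pi')$ is connected. This set contains $H$ and misses the frontier of $C$, so it misses $C$. Thus $C\subseteq\Pi\cup\Pi'$. But $C$ contains three discs $D_F$, whereas a plate contains 2-faces from at most one such disc. This proves the claim.

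Each of the other boundary walks of $H$ has at most one more vertex than its length. Hence the boundary of $H$ has at most $\lambda(H)-3+(q(H)-1)\le\lambda(H)+3q(H)-6$ marked vertices. Summing over the holes and using \eqref{eq:holes} completes the proof.
\end{proof}

\begin{lemma}\label{lem:step}
$\varepsilon(K\cup\st(v))\ge\varepsilon(K)$.
\end{lemma}

\begin{proof}
Let $m$ be the number of marked vertices, and $p$ the number of near vertices $w$ with $v\vee w\not\subseteq K$. By \eqref{eq:new} and Lemma~\ref{lem:holes}, adding $\st(v)$ increases $e$ by
\[
3f_0(S)-6-e(L)+p\ \ge\ 3\bigl(f_0(S)-f_0(L)\bigr)+m+p.
\]
We check that the right side covers the increase in demand. The vertex $v$ already has demand 4, so only vertices of $S$ are affected. A vertex of $S$ outside $L$ gains 3 if it is far. If it is near, it gains 4 and is counted by $p$.

The only other vertices which can gain are those $w\in L$ lying in exactly one facet of $K$, and they gain at most 1. If such a $w$ is near, then it is marked when $v\in F_w$, and is counted by $p$ otherwise. If it is far, then it is marked unless $F_w=v\vee w$, in which case it gains nothing.
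\end{proof}

\begin{theorem}\label{thm:lower}
Every 3-manifold $P$ satisfies $g\ge0$. Consequently $\phi(P)\in\mathcal B$.
\end{theorem}

\begin{proof}
Order the vertices so that each one after the first is adjacent to an earlier one, and add their stars in this order. The excess starts at $-10$ by Lemma~\ref{lem:star}, never decreases by Lemma~\ref{lem:step}, and ends at $g-10$. The second assertion follows from Remark~\ref{rmk:five}.
\end{proof}

\section{Fat spheres whose 2-faces are triangles}

We now turn to the seventh ray. We will build a triangulated sphere with far more tetrahedra than vertices, and then convert certain vertex stars into single facets. The difficulty is to retain the intersection property.

A subcomplex of a simplicial complex is \emph{full} if it contains every simplex whose vertices it contains. The next lemma says what is needed.

\begin{lemma}\label{lem:merge}
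Let $\Delta$ be a simplicial 3-sphere and $U$ a set of pairwise nonadjacent vertices. Suppose that
\begin{enumerate}
\item[(i)] the link of each $u\in U$ is full, and
\item[(ii)] the common neighbours of any two distinct vertices of $U$ form a simplex, possibly empty.
\end{enumerate}
Replace the star of each $u\in U$ by a single 3-cell. The result is a strongly regular 3-sphere whose 2-faces are triangles.
\end{lemma}

\begin{proof}
The stars are balls with disjoint interiors. The cells of the new decomposition are these balls and the simplices of $\Delta$ which avoid $U$. By (i), a ball meets such a simplex in a simplex. By (i) and (ii), two balls meet in the simplex formed by the common neighbours of their centres.
\end{proof}

\subsection{A layered complex}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. It is \emph{6-large} if it is flag and its graph has no induced cycle of length 4 or 5. We use the following theorem of Januszkiewicz and \'Swi\k{a}tkowski; see also Chepoi \cite{Che00}.

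\begin{theorem}[{\cite[Prop.~1.4 and Cor.~1.5]{JanSwi06}}]\label{thm:js}
Suppose that every vertex link of a connected simplicial complex is 6-large, and that every closed edge path of length less than 6 is null-homotopic. Then the complex is 6-large.
\end{theorem}

Put $e_0=(1,0)$, $e_1=(0,1)$ and $e_{i+1}=e_i+e_{i-1}$. These are pairwise nonparallel primitive vectors, and any two consecutive ones form a basis of $\Z^2$. For $i\ge1$, tile $\R^2$ by the lattice parallelograms with sides $e_i$ and $e_{i+1}$. We say that they have \emph{level} $i$. Each has an \emph{old} diagonal, parallel to $e_{i+1}-e_i=e_{i-1}$, and a \emph{new} diagonal, parallel to $e_{i+2}$. Drawing the old diagonals gives a triangulation with edge directions $e_{i-1},e_i,e_{i+1}$. Drawing the new ones instead gives the next triangulation in this sequence.

This is the sequence of flips underlying the layered triangulation of the figure-eight knot complement \cite{FloHat82}. We will perform it on a branched cover of the plane.

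The torus $\R^2/2\Z^2$ contains four points of $\Z^2/2\Z^2$. Let $\Sigma_0$ be a cyclic triple cover branched over them, with local monodromies $1,1,-1,-1\in\Z/3\Z$. Let $X$ be the universal cover of the closed orientable surface $\Sigma_0$, and let $p\colon X\to\R^2$ lift the covering map. Then $p$ is a branched covering, with index three at each point of $V:=p^{-1}(\Z^2)$ and no other branching.

In the induced metric, $X$ is a plane which is flat except for cone angles $6\pi$ at the points of $V$. It is therefore CAT(0), and local geodesics are determined by their endpoints \cite[Chaps.~II.1, II.4, II.5]{BriHae99}. In particular,
\begin{equation}\label{eq:unique}
\text{two points of $V$ are joined by at most one lift of a primitive lattice segment.}
\end{equation}
Lift the parallelograms and the triangulations to $X$. Let $T_i$ be the lifted triangulation with edge directions $e_{i-1},e_i,e_{i+1}$. It is a simplicial complex by \eqref{eq:unique}, and all its vertices have degree 18.

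Fix $n\ge1$. Let $Y$ be the simplicial complex on $V$ generated by one tetrahedron for each parallelogram in $X$ of level $1,\dots,n$, whose vertices are the four corners. By \eqref{eq:unique}, the new diagonal of a parallelogram is not an edge of any other tetrahedron of the same or lower level. So $Y$ is built from $T_1$ level by level, as follows. A tetrahedron of level $i$ is attached along exactly two triangles of $T_i$, and its other two triangles belong to $T_{i+1}$.

\begin{lemma}\label{lem:large}
The complex $Y$ is 6-large.
\end{lemma}

\begin{proof}
First consider an edge with direction $e_j$. It is a new diagonal of one parallelogram of level $j-2$, a side of two parallelograms of each of the levels $j-1$ and $j$, and an old diagonal of one of level $j+1$. If all four levels lie between $1$ and $n$, its link in $Y$ is a hexagon. Otherwise its link is a disjoint union of paths. In either case the link is 6-large.

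Next consider the link $\Lambda$ of a vertex $v$. Its vertex links are edge links of $Y$, and so are 6-large. It is built from the link of $v$ in $T_1$, which is a cycle, by attaching triangles along paths of one or two edges. Hence it deformation retracts onto that cycle.

Map $\Lambda$ to the circle of directions at $v$, which has length $6\pi$. A vertex $w$ goes to the direction of the segment $vw$, and an edge $ww'$ goes to the angle of the triangle $vww'$ at $v$. The map extends over each triangle of $\Lambda$, since its boundary is sent into one corner of a parallelogram. It is a homeomorphism on the initial cycle, so it is a homotopy equivalence. Every edge is sent to an arc shorter than $\pi$. Thus closed edge paths of length less than 6 are null-homotopic in $\Lambda$, and $\Lambda$ is 6-large by Theorem~\ref{thm:js}.

Finally, $Y$ deformation retracts onto the plane $T_1$, and so is simply connected. A second application of Theorem~\ref{thm:js} finishes the proof.
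\end{proof}

\begin{proposition}\label{prop:slab}
For every $n\ge1$ there is a finite simplicial complex $Z$, with $N$ vertices say, which has the following properties.
\begin{enumerate}
\item[(i)] $Z$ is flag and has no induced 4-cycle.
\item[(ii)] $Z$ has a set of pairwise nonadjacent vertices which meets every tetrahedron.
\item[(iii)] $Z$ is obtained from a triangulation $T^-$ of a closed orientable surface $\Sigma$ by attaching $3nN$ tetrahedra in succession. Each is attached along two triangles of the current triangulation of $\Sigma$ and flips their common edge. Both $T^-$ and the final triangulation $T^+$ have $6N$ triangles.
\end{enumerate}
\end{proposition}

\begin{proof}
The four corners of a parallelogram represent the four classes of $\Z^2/2\Z^2$. So $p^{-1}(2\Z^2)$ contains exactly one vertex of each tetrahedron of $Y$. Every edge of $Y$ lies in a tetrahedron, so this set contains no two adjacent vertices.

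The group $\pi_1(\Sigma_0)$ acts freely on $X$, covering translations by vectors of $2\Z^2$. It preserves this set of vertices, the triangulations $T_i$ and the complex $Y$. Since $Y$ is locally finite and has finitely many vertex orbits, only finitely many conjugacy classes move some vertex by a graph distance of at most 5. Surface groups are residually finite \cite{Hem72}. So there is a normal subgroup $\Gamma$ of finite index which contains none of these classes except the identity.

Put $Z=Y/\Gamma$ and $\Sigma=X/\Gamma$. Then $Z$ is a simplicial complex, and its closed edge paths of length at most 5 lift to closed paths in $Y$. Hence (i) follows from Lemma~\ref{lem:large}, and (ii) from the first paragraph. Each $T_i/\Gamma$ has $N$ vertices of degree 18, and hence $6N$ triangles. So there are $3N$ parallelograms of each level, which gives (iii).
\end{proof}

\subsection{Completion to a sphere}

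\begin{theorem}\label{thm:fat}
For every $n\ge1$ there is a 3-sphere in which every 2-face is a triangle, $f_3\ge n$, and
\[
f_2\ge\frac{n}{3000}\,(f_0+f_3).
\]
\end{theorem}

\begin{proof}
Take $Z$ from Proposition~\ref{prop:slab}. Attach a collar $T^-\times[0,1]$ below it and a collar $T^+\times[0,1]$ above it, and call the result $W$. We triangulate each collar in the usual way, from an ordering of the vertices. It then has $18N$ tetrahedra, and its two ends are full in it.

Attaching a tetrahedron to a 3-manifold along a disc in its boundary does not change the PL homeomorphism type. Building $W$ upwards from the lower collar, we thus obtain a PL homeomorphism $W\to\Sigma\times[0,1]$ which is the identity on the lower end. Glue $W$ to its mirror image along the upper end, and stack $k$ copies of this double. The stack is PL homeomorphic to $\Sigma\times[0,1]$, by a map which is the identity on the copy of $T^-$ at each end.

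Fix a standard embedding of $\Sigma\times[0,1]$ in $S^3$. Triangulate the two complementary handlebodies so as to extend $T^-$ on their boundaries \cite{Arm67}. Suppose this takes $h$ tetrahedra; the number $h$ does not depend on $k$. Choose $k\ge\max\{h,n\}$.

Adding the handlebodies to the stack gives a simplicial 3-sphere $\Delta_0$. It contains the disjoint union $Z_*$ of $2k$ copies of $Z$. Because of the collars, $Z_*$ is full in $\Delta_0$. At most $72Nk+h\le73Nk$ tetrahedra lie outside $Z_*$. Let $U$ be the union of the $2k$ vertex sets given by Proposition~\ref{prop:slab}(ii).

Let $\Delta$ be the barycentric subdivision of $\Delta_0$ relative to $Z_*$. It has a new vertex $\hat\sigma$ for each simplex $\sigma\notin Z_*$. Its simplices are the sets
\[
\alpha=\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_j\},\qquad \tau\in Z_*,\quad \sigma_i\notin Z_*,\quad \tau\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_j,
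\]
where $\tau$ may be empty and $j$ may be zero. In particular, $\hat\sigma$ is adjacent to $u\in U$ exactly when $u\in\sigma$. The vertices of $U$ are pairwise nonadjacent in $\Delta$, and we now verify the two conditions of Lemma~\ref{lem:merge}.

Suppose every vertex of $\alpha$ is adjacent to $u\in U$. Since $Z_*$ is flag, $\tau\cup\{u\}\in Z_*$. If $j\ge1$, then also $u\in\sigma_1$, so $\tau\cup\{u\}\subsetneq\sigma_1$. Thus $\alpha\cup\{u\}\in\Delta$, which is condition (i).

Let $u,u'\in U$ be distinct. No simplex of $\Delta_0$ contains both, since $Z_*$ is full and they are nonadjacent in $Z_*$. So all their common neighbours lie in $Z_*$. Any two of these are adjacent, since $Z_*$ has no induced 4-cycle. As $Z_*$ is flag, they form a simplex. This is condition (ii).

Let $P$ be the 3-sphere given by Lemma~\ref{lem:merge}. The number $m$ of tetrahedra of $\Delta$ outside $Z_*$ is at most $24\cdot73Nk$. Every tetrahedron of $Z_*$ lies in the star of a vertex of $U$. Hence
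\[
k\le|U|\le f_3(P)\le2Nk+m,\qquad f_0(P)\le2Nk+4m,
\]
and so $f_0(P)+f_3(P)\le9000Nk$. Each of the $6nNk$ tetrahedra of $Z_*$ has a triangle avoiding $U$. That triangle is a 2-face of $P$, and lies in just two tetrahedra of $\Delta$. Therefore $f_2(P)\ge3nNk$, as required.
\end{proof}

\begin{corollary}\label{cor:seven}
The vector $(0,0,1,3)$ is a limit direction.
\end{corollary}

\begin{proof}
The spheres of Theorem~\ref{thm:fat} have $a=0$. So \eqref{eq:a} gives $b=3g+9x-3y$, and then \eqref{eq:g} gives $f_1+f_2-20=2g+7x+y$. Since $x+y=o(f_2)$ as $n\to\infty$, we have $g\to\infty$ and $x+y=o(g)$. Hence $\phi/g\to(0,0,1,3)$.
\end{proof}

\begin{rmk}
These spheres have $a^*=3(y-x)=o(f_1)$, so all but a vanishing proportion of their edges lie in exactly three facets. We do not claim that they are exactly 2-simple.
\end{rmk}

\section{Characterisation of the flag vector cone}

One more lemma lets us pass from the extreme rays to all rays.

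\begin{lemma}\label{lem:sum}
The sum of two limit directions is a limit direction.
\end{lemma}

\begin{proof}
First we arrange that the spheres involved have tetrahedral facets. In a sphere $P$, choose a facet with at most $f_{03}/f_3$ vertices. Replace it by the pyramids over its 2-faces, with a new common apex, and then do the same to one of these pyramids. The result is strongly regular and has at least three tetrahedral facets. The change in $\phi$ is $O(f_{03}/f_3)$. Along a sequence defining a limit direction we have $f_{03}=O(t_j)$ and $f_3\to\infty$, so the change is $o(t_j)$.

Two 3-spheres can be glued along the boundaries of tetrahedral facets, whose interiors are discarded. The result is a 3-sphere $P\#P'$. It is strongly regular, because faces on opposite sides meet only in the common boundary, and each meets that boundary in a simplex. A direct count gives
\[
\phi(P\#P')=\phi(P)+\phi(P')+(1,3,0,0).
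\]

Now let $z,z'$ be limit directions. Choose $P,P'$ as above and large $t,t'$, with $\phi(P)/t$ close to $z$ and $\phi(P')/t'$ close to $z'$. Glue $\lfloor s/t\rfloor$ copies of $P$ and $\lfloor s/t'\rfloor$ copies of $P'$ in a chain. Letting $s\to\infty$ shows that
\[
\frac{\phi(P)+(1,3,0,0)}{t}+\frac{\phi(P')+(1,3,0,0)}{t'}
\]
is a limit direction. This vector can be made arbitrarily close to $z+z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every 3-sphere has $\phi(P)\in\mathcal B$, by Theorem~\ref{thm:lower}. Conversely, the seven generators in Lemma~\ref{lem:rays} are limit directions, by Lemma~\ref{lem:six} and Corollary~\ref{cor:seven}. By Lemma~\ref{lem:sum}, so is every nonzero point of $\mathcal B$. This is the second assertion of the theorem. The simplex has $\phi=0$, so the convex hull of the vectors $\phi(P)$ contains $\phi(P)/t$ whenever $t\ge1$. Its closure therefore contains every limit direction, and so equals $\mathcal B$.
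\end{proof}

Theorem~\ref{thm:lower} applies to all 3-manifolds. An Eulerian lattice of length 5 whose open intervals of length at least 3 are connected is the face lattice of a 3-manifold \cite[\S2]{BriZie18}. So linear inequalities cannot separate these models from spheres.

\begin{corollary}
The flag vectors of 3-spheres, of 3-manifolds, and of interval-connected Eulerian lattices of length 5 have the same closed convex hull.
\end{corollary}

We can also complete the description of the $f$-vector cone proposed in \cite[\S5]{Zie02}.

\begin{corollary}
Put $u=f_1+f_2-20$. The closed convex hull of the $f$-vectors of 3-spheres is defined by Euler's equation and
\[
x\ge0,\qquad y\ge0,\qquad x+3y\le u,\qquad 3x+y\le u,\qquad 5(x+y)\le2u.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:g}, the generators of $\mathcal B$ project to positive multiples of the following vectors $(x,y,u)$: $(1,3,10)$, $(3,1,10)$, $(0,1,3)$, $(1,0,3)$, $(0,0,1)$ and $(1,1,8)$. The first five are the extreme rays of the stated cone, and the last lies inside it.
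\end{proof}

Finally, recall from \cite[\S4]{Zie02} the \emph{fatness} $F=(f_1+f_2-20)/(x+y)$ and the \emph{complexity} $C=(f_{03}-20)/(x+y)$, both defined when $x+y>0$.

\begin{corollary}
The closure of the set of pairs $(F,C)$ of 3-spheres is the region
\[
C\ge3,\qquad C\le2F-2,\qquad F\le2C-2.
\]
\end{corollary}

\begin{proof}
The three inequalities are equivalent to $g\ge0$, $b\ge0$ and $a+a^*\ge0$, respectively, so they are necessary. Conversely, if $(F,C)$ satisfies them, then $(\frac12,\frac12,C-3,2F-C-2)$ lies in $\mathcal B$, and so is a limit direction. Along a corresponding sequence of spheres, fatness tends to $F$ and complexity tends to $C$.
\end{proof}

\end{document}
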